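\documentclass[a4paper,leqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red,urlcolor=red]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\CO}{\mathrm{CO}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

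\begin{document}

\title[A short proof of the calibrated Liouville theorem]{A short proof of Liouville's theorem in calibrated geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ikonen and Pankka proved that, for $3\le n\le m$, the nonconstant conformal curves of a calibration $\omega\in\Lambda^n\R^m$ are restrictions of M\"obius transformations if $m\le n+2$, or if $m\le 6$ and $\omega$ is not face equivalent to the Special Lagrangian.

We give a short proof of this theorem. It uses no classification theorem, either of calibrations or of conformally flat manifolds, and no isoperimetric inequality. In codimension two, a single computation with the second fundamental form covers all dimensions and all calibrations. The case of $\Lambda^3\R^6$ reduces to this one by a singular value decomposition.
\end{abstract}

\maketitle

{
\hypersetup{linkcolor=black}
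\setcounter{tocdepth}{1}
\tableofcontents
}

\section{Introduction}\label{sec:intro}

By a theorem of Liouville from 1850, \emph{for $n\ge3$, every smooth conformal immersion of a domain of $\R^n$ into $\R^n$ extends to a M\"obius transformation of $\bS^n=\R^n\cup\{\infty\}$}. Gehring \cite{Geh62} and Reshetnyak \cite{Res67} carried the theorem over to orientation preserving maps of class $W^{1,n}_\loc$; the history is told in \cite{IM01}. The subject of this article is the extension of their result to calibrated geometry, which is due to Ikonen and Pankka \cite{IP24}.

Following Harvey and Lawson \cite{HL82}, we call a constant coefficient form $\omega\in\Lambda^n\R^m$ a \emph{calibration} if
\begin{equation}\label{eq:comass}
|\omega(v_1,\dots,v_n)|\le |v_1|\cdots|v_n|
\quad\text{for all } v_1,\dots,v_n\in\R^m,
\end{equation}
with equality for some orthonormal $n$-tuple. The $n$-planes spanned by such tuples form the set $\Gr(\omega)$. A smooth submanifold is \emph{$\omega$-calibrated} if its tangent spaces lie in $\Gr(\omega)$. Two calibrations $\omega$ and $\omega'$ are called \emph{face equivalent} when $\Gr(\omega)=\Gr(O^*\omega')$ for some $O\in\SO(m)$. We write $\CO(\omega)$ for the set of maps $cL$, where $c\ge0$ and $L\colon\R^n\to\R^m$ is a linear isometry with $L^*\omega=\vol_{\R^n}$.

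\begin{definition*}
Let $\Omega\subset\R^n$ be a domain. A \emph{conformal $\omega$-curve} on $\Omega$ is a map $F\in W^{1,n}_\loc(\Omega,\R^m)$ with $DF\in\CO(\omega)$ almost everywhere. An \emph{inner M\"obius curve} on $\Omega$ is a map $y_0+L\circ g$, where $y_0\in\R^m$, $L\colon\R^n\to\R^m$ is a linear isometry, and $g\colon\Omega\to\R^n$ extends to a M\"obius transformation of $\bS^n$.
\end{definition*}

\begin{remark*}
The condition $DF\in\CO(\omega)$ is equivalent to $\norm{DF}^n=\star F^*\omega$, where $\norm{\cdot}$ is the operator norm. Indeed, by \eqref{eq:comass}, this equation forces $|(DF)v|=\norm{DF}$ for every unit vector $v$. Note also that an inner M\"obius curve extends to a M\"obius transformation of $\bS^m$, since both $g$ and $y_0+L$ do.
\end{remark*}

\subsection{Inner M\"obius rigidity}

Let $\omega_\SL=\operatorname{Re}(dz_1\wedge dz_2\wedge dz_3)$ be the Special Lagrangian calibration of $\C^3=\R^6$. The following statement combines Theorems 1.4 and 1.7 of \cite{IP24}.

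\begin{restatable}[Ikonen--Pankka]{theorem}{mainthm}\label{thm:main}
Let $3\le n\le m$ and let $\omega\in\Lambda^n\R^m$ be a calibration. Assume that
\begin{enumerate}
\item[(a)] $m\le n+2$, or
\item[(b)] $m\le 6$ and $\omega$ is not face equivalent to $\omega_\SL$.
\end{enumerate}
Then every nonconstant conformal $\omega$-curve on a domain $\Omega\subset\R^n$ is an inner M\"obius curve.
\end{restatable}

The conclusion fails for $\omega_\SL$ \cite[Propositions 1.5 and 1.6]{IP24}. In $\R^7$ it fails for the associative calibration \cite{IP24} and, by a recent example of Ikonen \cite[Theorem 1.4]{Iko26}, for the coassociative calibration.

To our knowledge, the only earlier proof of Theorem \ref{thm:main} is the original one. It first passes from curves to conformally flat calibrated submanifolds, using real-analyticity and the equality case of Almgren's isoperimetric inequality \cite{Alm86}. In codimension two, it splits off a Euclidean factor and separates several cases. These are settled by theorems of Yau \cite{Yau73} on conformally flat products, of Yano--Mogi \cite{YM55} and Tanno \cite{Tan72} on conformally flat K\"ahler manifolds, and of Umehara \cite{Ume87} on K\"ahler--Einstein submanifolds. For $\Lambda^3\R^6$, it relies on the classification of calibrations by Dadok--Harvey \cite{DH83} and Morgan \cite{Mor85}. The proof below needs none of these results.

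\subsection{Rigidity from the Schouten tensor}

For a Riemannian $n$-manifold, $n\ge3$, with Ricci endomorphism $\Ric$ and scalar curvature $\sigma=\tr\Ric$, the Schouten tensor is a constant multiple of
\[
S=\Ric-\frac{\sigma}{2n-2}\,I.
\]
We use only one consequence of conformal flatness, the vanishing of the Cotton tensor: \emph{every locally conformally flat metric satisfies}
\begin{equation}\label{eq:Cotton}
(\nabla_XS)Y=(\nabla_YS)X
\end{equation}
\emph{for all tangent vectors $X$ and $Y$}; see e.g.~\cite[Chapter 7]{Lee18}. For $n\ge4$, this condition is strictly weaker than conformal flatness, but it suffices for rigidity.

\begin{restatable}{theorem}{affinethm}\label{thm:affine}
Let $\omega$ be as in Theorem \ref{thm:main}. Then every connected $\omega$-calibrated submanifold $M\subset\R^m$ satisfying \eqref{eq:Cotton} lies in an affine $n$-plane.
\end{restatable}

In codimension two, the proof applies twice the fact that a trilinear form vanishes if it is symmetric in one pair of arguments and skew in another. The first application shows that the Ricci tensor is parallel, and the second that the second fundamental form is parallel. The Gauss and Ricci equations then force the second fundamental form to vanish. In $\Lambda^3\R^6$, we show that a single point where the second fundamental form is nonzero determines $\omega$ up to an isometry and a parameter $\lambda\in[0,1]$. The value $\lambda=1$ gives $\omega_\SL$, and for $\lambda<1$ the submanifold lies in a hyperplane.

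Apart from textbook differential geometry, we quote two results, both of which are also used in \cite{IP24}. They are Liouville's theorem for smooth maps, stated above, and the regularity of $n$-harmonic maps, stated in Section \ref{sec:regularity}.

\begin{remark*}
The passage to conformally flat submanifolds, the use of $\star\omega$, and the plan of reducing $\R^6$ to $\R^5$ are taken from \cite{IP24}. Our first step in codimension two adapts the classical proof that K\"ahler metrics with harmonic curvature have parallel Ricci tensor; see Matsushima \cite{Mat72} and, also for harmonic Weyl tensor, Besse \cite[Chapter 16]{Bes87}. The other two steps reprove, in the setting needed here, the Euclidean case of the theorem of Takahashi \cite{Tak67} and Nomizu--Smyth \cite{NS68} on complex hypersurfaces with parallel Ricci tensor. The last step could also be read off from Simons's identity \cite{Sim68}. The normal form \eqref{eq:normal-form} and the calibrations \eqref{eq:family} are known from the work of Dadok--Harvey and Morgan cited above.
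\end{remark*}

\subsection*{Organization of the article}

Section \ref{sec:preliminaries} fixes notation. In Section \ref{sec:regularity} we reduce the problem to one about smooth submanifolds. Section \ref{sec:rigidity} contains the proofs of Theorems \ref{thm:affine} and \ref{thm:main}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Submanifolds}

Let $M\subset\R^m$ be a smooth submanifold with Levi-Civita connection $\nabla$, normal connection $\nabla^\perp$, and second fundamental form $h$. Thus the Euclidean derivative of a tangent field is $D_XY=\nabla_XY+h(X,Y)$. The shape operator of a normal vector $\xi$ is the symmetric map $A_\xi$ given by $\ip{A_\xi X}{Y}=\ip{h(X,Y)}{\xi}$. With the convention $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, the Gauss and Ricci equations read
\begin{align}
R(X,Y)Z&=A_{h(Y,Z)}X-A_{h(X,Z)}Y,\label{eq:Gauss}\\
R^\perp(X,Y)\xi&=h(X,A_\xi Y)-h(A_\xi X,Y),\label{eq:Ricci}
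\end{align}
and the Codazzi equation says that $(\nabla_Xh)(Y,Z)$ is symmetric in $X,Y,Z$; see \cite[Chapter 1]{DT19}. If $M$ is connected and $h=0$, then $M$ is an open subset of an affine subspace.

Calibrated submanifolds minimize volume locally by Stokes' theorem, so they are minimal: $\tr h=0$ \cite{HL82}. For them, the trace of \eqref{eq:Gauss} gives
\begin{equation}\label{eq:Ric-minimal}
\Ric=-\sum_\alpha A_{\xi_\alpha}^2,
\end{equation}
where $(\xi_\alpha)$ is any orthonormal basis of the normal space.

\subsection{A symmetry lemma}

The next lemma is the familiar reason for the uniqueness of the Levi-Civita connection.

\begin{lemma}\label{lemma:braid}
Let $V$ be a Euclidean space and let $B_X$ be a skew-symmetric endomorphism of $V$ depending linearly on $X\in V$. If $B_XY=B_YX$ for all $X,Y\in V$, then $B=0$.
\end{lemma}

\begin{proof}
The form $t(X,Y,Z)=\ip{B_XY}{Z}$ satisfies
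\[
t(X,Y,Z)=t(Y,X,Z)=-t(Y,Z,X).
\]
Three applications of this identity give $t=-t$.
\end{proof}

\section{Regularity and reduction to submanifolds}\label{sec:regularity}

In this section, $|L|$ denotes the Hilbert--Schmidt norm of a linear map $L$. We use the following regularity theorem: \emph{a weak solution $F\in W^{1,n}_\loc(\Omega,\R^m)$ of}
\begin{equation}\label{eq:n-harmonic}
\operatorname{div}\bigl(|DF|^{n-2}DF\bigr)=0
\end{equation}
\emph{has a $C^{1,\alpha}_\loc$ representative, and this representative is smooth in the open set $\Omega_F=\{DF\ne0\}$}. The first assertion is due to Uhlenbeck \cite{Uhl77}. The second follows from it by difference quotients and Schauder estimates, as the system is smooth and nondegenerate in $\Omega_F$; see e.g.~\cite{GM12}. We always work with this representative.

That conformal curves solve \eqref{eq:n-harmonic} is known \cite{CKM20,HPP23,IP24}. The first paragraph of the next proof recalls the argument.

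\begin{proposition}\label{prop:reduction}
Let $\omega\in\Lambda^n\R^m$, $n\ge3$, be a calibration whose connected, conformally flat calibrated submanifolds all lie in affine $n$-planes. Then every nonconstant conformal $\omega$-curve $F$ on a domain $\Omega\subset\R^n$ is an inner M\"obius curve.
\end{proposition}

\begin{proof}
By \eqref{eq:comass} and the arithmetic--geometric mean inequality, every linear map $L\colon\R^n\to\R^m$ satisfies $n^{n/2}(\star L^*\omega)\le|L|^n$, with equality if $L\in\CO(\omega)$. Hence, for a ball $B\Subset\Omega$ and $\varphi\in C_c^\infty(B,\R^m)$,
\[
\int_B|DF|^n=n^{n/2}\int_BF^*\omega=n^{n/2}\int_B(F+\varphi)^*\omega\le\int_B|D(F+\varphi)|^n.
\]
The second equality is Stokes' theorem for smooth $F$, and follows in general by approximation in $W^{1,n}(B,\R^m)$. So $F$ solves the Euler--Lagrange equation \eqref{eq:n-harmonic}. It is therefore $C^1$ in $\Omega$ and smooth in $\Omega_F$, and $DF\in\CO(\omega)$ everywhere by continuity.

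Let $U$ be a component of the nonempty set $\Omega_F$. The map $F$ embeds small balls in $U$ as conformally flat $\omega$-calibrated submanifolds. By assumption, the plane $\im DF$ is then locally constant, hence constant, in $U$. Thus $F|_U=y_0+L\circ g$ for a linear isometry $L$ and a smooth conformal immersion $g\colon U\to\R^n$. By Liouville's theorem, $g$ extends to a M\"obius transformation.

In particular, $\norm{DF}=\norm{Dg}$ is of the form $c$ or $c|x-x_0|^{-2}$ in $U$, with $c>0$. Both functions are bounded away from zero on bounded sets. Since $DF$ is continuous, $\overline U\cap\Omega\subset\Omega_F$. Hence $U$ is closed in $\Omega$, and $U=\Omega$.
\end{proof}

\section{Rigidity of calibrated submanifolds}\label{sec:rigidity}

\subsection{Calibrations of codimension two are rigid}

\begin{proposition}\label{prop:codim-two}
Let $3\le n\le m\le n+2$, let $\omega\in\Lambda^n\R^m$ be a calibration, and let $M$ be an $\omega$-calibrated submanifold satisfying \eqref{eq:Cotton}. Then $h=0$.
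\end{proposition}

\begin{proof}
Pulling $\omega$ back by the orthogonal projection $\R^{n+2}\to\R^m$, we may assume that $m=n+2$. Define a skew-symmetric map $J\colon\R^m\to\R^m$ by $\ip{Ju}{v}=(\star\omega)(u,v)$. For every orthonormal basis $(v_1,\dots,v_{n+2})$,
\[
\ip{Jv_{n+1}}{v_{n+2}}=\pm\,\omega(v_1,\dots,v_n).
\]
Hence $\norm{J}\le1$. If $v_1,\dots,v_n$ span a tangent space of $M$, the right side is $\pm1$, which forces $Jv_{n+1}=\pm v_{n+2}$ and $Jv_{n+2}=\mp v_{n+1}$. So $J$ rotates each normal plane of $M$ by a right angle. Being skew, it also preserves each tangent space.

As $J$ is constant, the tangential and normal parts of $D_X(JY)=JD_XY$ show that $J|_{TM}$ is parallel and that
\[
h(X,JY)=Jh(X,Y).
\]
The latter identity means that $A_{J\xi}=JA_\xi$ for every normal vector $\xi$. Let $\nu$ be any unit normal vector and write $A=A_\nu$. Since $JA=A_{J\nu}$ is symmetric and $J^2\nu=-\nu$, we have $AJ=-JA$ and $J^2A=-A$. By \eqref{eq:Ric-minimal}, $\Ric=-A^2-(JA)^2$, and therefore
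\begin{equation}\label{eq:Ric-J}
\Ric=-2A^2,\qquad J\,\Ric=\Ric\,J,\qquad \Ric=-J^2\,\Ric.
\end{equation}

\emph{Step 1: $\Ric$ is parallel.}
The tensor $S$ commutes with the parallel tensor $J|_{TM}$, hence so does the symmetric map $\nabla_XS$. Thus $J\nabla_XS$ is skew, and \eqref{eq:Cotton} and Lemma \ref{lemma:braid} give $J\nabla_XS=0$. By \eqref{eq:Ric-J} and the definition of $S$,
\[
\nabla_X\Ric=-J^2\,\nabla_X\Ric=-\frac{d\sigma(X)}{2n-2}\,J^2|_{TM}.
\]
The left side has trace $d\sigma(X)$, while $\tr(-J^2|_{TM})\le n<2n-2$ because $n\ge3$. Hence $d\sigma=0$, and so $\nabla\Ric=0$.

\emph{Step 2: $h$ is parallel.}
Extend an arbitrary unit normal at $p\in M$ to a local unit normal field $\nu$ with $\nabla^\perp\nu=0$ at $p$. Then, at $p$,
\begin{equation}\label{eq:nabla-A}
\ip{(\nabla_XA)Y}{Z}=\ip{(\nabla_Xh)(Y,Z)}{\nu},
\end{equation}
so $(\nabla_XA)Y=(\nabla_YA)X$ by the Codazzi equation. By Step 1, $A^2$ is parallel. This says that $A(\nabla_XA)+(\nabla_XA)A=0$, that is, $A(\nabla_XA)$ is skew. By Lemma \ref{lemma:braid}, $A(\nabla_XA)=0$ at $p$, so $(\nabla_XA)Y\in\ker A$ there. On the other hand, $\im A=\im\Ric$ is a parallel subbundle, and hence
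\[
(\nabla_XA)Y=\nabla_X(AY)-A\nabla_XY\in\im A=(\ker A)^\perp.
\]
Thus $\nabla A=0$ at $p$. Since $p$ and $\nu(p)$ were arbitrary, \eqref{eq:nabla-A} gives $\nabla h=0$.

\emph{Step 3: $h$ vanishes.}
Let $X$ be a unit vector with $AX=aX$, and put $Y=JX$. Then
\[
AY=-aY,\quad A_{J\nu}X=aY,\quad h(X,X)=a\nu,\quad h(X,Y)=aJ\nu.
\]
Equations \eqref{eq:Gauss} and \eqref{eq:Ricci} give $R(X,Y)X=2a^2Y$ and $R^\perp(X,Y)\nu=-2a^2J\nu$. Curvature annihilates the parallel tensor $h$, so
\[
0=R^\perp(X,Y)\bigl(h(X,X)\bigr)-2h\bigl(R(X,Y)X,X\bigr)=-6a^3J\nu.
\]
Hence every eigenvalue of every shape operator is zero.
\end{proof}

\subsection{Calibrations in \texorpdfstring{$\Lambda^3\R^6$}{dimension six} with a curved submanifold}

\begin{proposition}\label{prop:six}
Let $\omega\in\Lambda^3\R^6$ be a calibration. Suppose that some $\omega$-calibrated submanifold $M$ has $h\ne0$ at a point $p$. Then there are orthonormal coordinates $x_1,x_2,x_3,y_1,y_2,y_3$ and a number $\lambda\in[0,1]$ for which
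\begin{equation}\label{eq:family}
\omega=\operatorname{Re}\bigl((dx_1+i\,dy_1)\wedge(dx_2+i\,dy_2)\wedge(dx_3+i\lambda\,dy_3)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Define a product on $\R^6$ by $\ip{u\times v}{w}=\omega(u,v,w)$. By \eqref{eq:comass},
\begin{equation}\label{eq:cross}
|u\times v|\le|u||v|.
\end{equation}
If $\omega(u,v,w)=1$ for orthonormal $u,v,w$, this forces $u\times v=w$. So every $P\in\Gr(\omega)$ satisfies $P\times P\subset P$, or equivalently $P\times P^\perp\subset P^\perp$; this is the usual first cousin principle. In particular, the product of tangent fields $X,Y$ of $M$ is tangent, and the normal part of $D_Z(X\times Y)$ is
\begin{equation}\label{eq:derivation}
h(Z,X\times Y)=h(Z,X)\times Y+X\times h(Z,Y).
\end{equation}

Let $P=T_pM$. Take orthonormal bases $(e_1,e_2,e_3)$ of $P$ and $(f_1,f_2,f_3)$ of $P^\perp$, with $\omega(e_1,e_2,e_3)=1$, and let $x_a$ and $y_a$ be the corresponding coordinates. Since $P\times P\subset P$, no term of $\omega$ contains exactly one factor $dy_a$. The terms with two such factors define a bilinear form on $P\times\Lambda^2P^\perp$, and $\Lambda^2P^\perp\cong P^\perp$ by the Hodge star of $P^\perp$. By the singular value decomposition, we may rotate the two bases so that this form is diagonal, with entries of either sign. Then
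\begin{equation}\label{eq:normal-form}
\begin{split}
\omega={}&dx_1\wedge dx_2\wedge dx_3+\mu\,dy_1\wedge dy_2\wedge dy_3\\
&-\sum_{(j,k,l)}\lambda_j\,dx_j\wedge dy_k\wedge dy_l,
\end{split}
\end{equation}
where $(j,k,l)$ runs over the cyclic permutations of $(1,2,3)$. By \eqref{eq:comass}, $|\lambda_j|\le1$ for each $j$.

We claim that $|\lambda_j|=1$ for some $j$. Fix $Z\in P$ and put $H_{ab}=\ip{h(Z,e_a)}{f_b}$. For a cyclic permutation $(j,k,l)$, take $X=e_j$ and $Y=e_k$ in \eqref{eq:derivation}, so that $X\times Y=e_l$. Pairing with $f_k$ and with $f_j$ gives
\[
H_{lk}=\omega(e_j,f_l,f_k)H_{kl}=\lambda_jH_{kl},
\qquad
H_{lj}=\omega(f_l,e_k,f_j)H_{jl}=\lambda_kH_{jl}.
\]
Thus $H_{ab}=\lambda_cH_{ba}=\lambda_c^2H_{ab}$ whenever $a,b,c$ are distinct. If the claim were false, we would have $h(Z,e_a)\in\R f_a$ for all $Z$ and $a$. For $a\ne b$, this gives $h(e_a,e_b)\in\R f_a\cap\R f_b=\{0\}$. The three vectors $h(e_a,e_a)$ would be orthogonal and, by minimality, have sum zero, so they would vanish too. This contradicts $h\ne0$ at $p$ and proves the claim.

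After a cyclic change of indices and changes of sign of $f_1$ and $f_3$, we may assume that $\lambda_3=1$ and $\lambda_1\ge0$. By \eqref{eq:normal-form},
\[
f_1\times f_2=-e_3+\mu f_3,
\qquad
(e_1+f_1)\times(e_2-f_2)=2e_3+(\lambda_1-\lambda_2-\mu)f_3.
\]
By \eqref{eq:cross}, these vectors have length at most $1$ and $2$, respectively. Hence $\mu=0$ and $\lambda_1=\lambda_2$. Now \eqref{eq:normal-form} is the expansion of \eqref{eq:family} with $\lambda=\lambda_1$.
\end{proof}

\subsection{Proof of the rigidity theorems}

\affinethm*

\begin{proof}
We show that $h=0$. Proposition \ref{prop:codim-two} covers every case except $(n,m)=(3,6)$. In that case, suppose that $h\ne0$ at some point. Then $\omega$ has the form \eqref{eq:family}.

If $\lambda=1$, then $\omega=O^*\omega_\SL$ for an orthogonal map $O$. Complex conjugation of $\C^3$ preserves $\omega_\SL$ and reverses orientation, so we may take $O\in\SO(6)$. This is excluded by assumption.

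Hence $\lambda<1$. Let $T\colon\R^6\to\C^3$ be the map $(x_1+iy_1,\,x_2+iy_2,\,x_3+i\lambda y_3)$. Then $|Tv|\le|v|$, with equality only if $dy_3(v)=0$. For an orthonormal basis $(v_1,v_2,v_3)$ of any tangent space of $M$, Hadamard's inequality gives
\[
1=|\omega(v_1,v_2,v_3)|\le\bigl|\det\nolimits_\C(Tv_1,Tv_2,Tv_3)\bigr|\le|Tv_1||Tv_2||Tv_3|\le1.
\]
So $dy_3$ vanishes on $TM$ and, after a translation, $M$ lies in the hyperplane $\{y_3=0\}\cong\R^5$. The restriction of $\omega$ to this hyperplane is a calibration, and it calibrates $M$. Proposition \ref{prop:codim-two} now gives $h=0$, a contradiction.
\end{proof}

\mainthm*

\begin{proof}
Connected, conformally flat $\omega$-calibrated submanifolds satisfy \eqref{eq:Cotton}, so they lie in affine $n$-planes by Theorem \ref{thm:affine}. Proposition \ref{prop:reduction} completes the proof.
\end{proof}

\end{document}
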